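\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cI{\mathcal{I}}
\newcommand{\lb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\subjclass[2020]{14B05, 14F18, 14H20, 32S25}

\begin{abstract}
We solve, for plane curves, K.~Saito's problem of determining the dominating and
the weakly dominating values for the spectrum of a hypersurface singularity.
Given $r\in(0,1)$, we show that every plane curve singularity has fewer than
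$r^2\mu/2$ spectral numbers in $(0,r]$ if and only if $r\leq 1/2$, where $\mu$ is
the Milnor number. If the interval is replaced by $(0,r)$, then the bound holds for
precisely one more sequence of values, namely $3/4,2/3,5/8,3/5,\ldots$.
As an application, we find all plane curve singularities with $\lct^2\cdot\mu\leq 2$.
We also give necessary conditions for a value to be dominating or weakly
dominating in any dimension.
\end{abstract}

\title{Dominating values for the spectrum of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f\in\C\{x_1,\ldots,x_n\}$, with $n\geq 2$, have an isolated singularity at
the origin, with Milnor number $\mu\geq 1$. The spectrum of $f$ consists of $\mu$
rational numbers $\alpha_1\leq\ldots\leq\alpha_\mu$ in the interval $(0,n)$,
symmetric about $n/2$. We put
$$N_f(r)=\#\{i\mid \alpha_i\leq r\}\quad\text{and}\quad
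N_f^-(r)=\#\{i\mid\alpha_i<r\}.$$
K.~Saito proposed in \cite{Saito} to compare the distribution of the spectrum with
that of a sum of $n$ independent uniform variables, that is, with
$$V_n(r)={\rm vol}\big\{t\in[0,1]^n\mid t_1+\ldots+t_n\leq r\big\}.$$
A real number $r\in(0,n/2)$ is a \emph{dominating value} in $n$ variables if
$N_f(r)<\mu\cdot V_n(r)$ for every such $f$. It is a \emph{weakly dominating value}
if $N_f^-(r)\leq\mu\cdot V_n(r)$ for every such $f$. Saito posed the problem of
determining these values (see also the introduction of \cite{AS}). He asked in
particular whether $1/2$ is dominating for $n=2$, and whether $1$ is dominating for
$n\geq 3$; the latter is a form of Durfee's conjecture \cite{Durfee}.

In this note we solve the problem for $n=2$, in which case $V_2(r)=r^2/2$ for
$r\leq 1$.

\begin{thm}\label{thm_main}
For singularities in two variables, the following hold:
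\begin{enumerate}
\item[i)] The set of dominating values is $\left(0,\tfrac12\right]$.
\item[ii)] The set of weakly dominating values is
$$\left(0,\tfrac12\right]\cup\left\{\tfrac{j+1}{2j}\mid j\in\Z,\ j\geq 2\right\}.$$
Moreover, for every $r$ in this set and every $f$, we have $N_f^-(r)<r^2\mu/2$.
\end{enumerate}
\end{thm}

The case $r=1/2$ is due to Tomari \cite{Tomari}: it is equivalent to the inequality
$8p_g<\mu$ for the double point $f(x,y)+z^2$. More generally, the geometric genus of
$f(x,y)+z^d$ is $\sum_{i=1}^{d-1}N_f(i/d)$, and the results of Ashikaga and
N\'{e}methi on Durfee's conjecture for such suspensions (see \cite{Nemethi}) bound
these sums, though not their individual terms. Almir\'{o}n and Schulze \cite{AS}
studied Saito's problem for irreducible curves, where they proved the inequality at
the first spectral number, with two exceptions. To our knowledge, $1/2$ was the only
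value known to be dominating for plane curves, and no larger value was known to be
weakly dominating.

The positive part of assertion i) comes from the following inequality, which holds
for every $r<1$. We write $\{x\}$ for $x-\lfloor x\rfloor$.

\begin{thm}\label{thm_ineq}
If $f\in\C\{x,y\}$ has an isolated singularity of multiplicity $m\geq 2$, then for
every $r\in(0,1)$ we have
$$2N_f(r)\leq r^2\mu+(2r-1)\lfloor rm\rfloor-\big(\{rm\}-r\big)^2.$$
If $r\leq 1/2$, then $2N_f(r)<r^2\mu$.
\end{thm}

The first inequality is an equality when $f$ is homogeneous and $rm$ is an integer.
The second one says that $\alpha_k^2\cdot\mu>2k$ whenever $\alpha_k\leq 1/2$. Since
$\alpha_1$ is the log canonical threshold of $f$, we obtain the following extension
of \cite[Theorem~1.6]{AS} to curves with any number of branches.

\begin{cor}\label{cor_lct}
If $f\in\C\{x,y\}$ has an isolated singularity, then $\lct(f)^2\cdot\mu>2$ if and only
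if the singularity is not of type $A_1$, $A_2$, $A_3$, $A_4$, $D_4$, or $D_5$.
\end{cor}

The negative parts of Theorem~\ref{thm_main} have an analogue in every dimension.

\begin{prop}\label{prop_Fermat}
Let $n\geq 2$ and $\frac{n-1}{2}<r<\frac n2$. In $n$ variables, $r$ is not a dominating
value. If $r$ is weakly dominating, then $r$ is rational and
$r-\frac{n-1}{2}\leq\frac1b$, where $b$ is the denominator of $r$.
\end{prop}

For $n\geq 3$ we only obtain these necessary conditions. We do not prove that any
value is dominating in that range (see Question~\ref{question}).

The proofs use the description of the spectrum in $(0,1)$ by multiplier ideals, and
the classical Newton--Puiseux decomposition of a curve into toric pieces.
Decompositions of this kind have been used to compute the spectrum in \cite{SSS} and
the signature of suspensions in \cite{Nemethi}. The new ingredient is an inequality for
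a curve together with a smooth divisor, which is stable under this decomposition. On
each Newton polygon we count lattice points one row at a time. The amount lost by
rounding down in these rows pays for the contribution of the next polygons.
For $r=\frac{j+1}{2j}$, there is enough left to gain $\frac1{2j}$ per row on average, which
is exactly what the first blow-up requires.

In Section~\ref{sec_Newton} we describe the effect of one toric modification. We prove
the inductive inequality in Section~\ref{sec_pairs}, and we deduce from it the positive
results in Section~\ref{sec_proofs}. Section~\ref{sec_Fermat} treats Fermat
hypersurfaces and completes the proof of Theorem~\ref{thm_main}.

\section{Multiplier ideals and Newton polygons}\label{sec_Newton}

We work with germs of smooth complex surfaces, and we refer to
\cite[Chapter~9]{Lazarsfeld} for multiplier ideals. We use the following three results.

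First, if $C$ is the reduced curve defined by $f$ and $0<r<1$, then
\begin{equation}\label{eq_Budur}
N_f(r)=\dim_\C\cO/\cJ(rC),
\end{equation}
see \cite{Budur}. Second, if $\pi\colon Y\to X$ is a proper modification of smooth
surfaces, then $\cJ(D)=\pi_*\big(\cJ(\pi^*D)\otimes\cO_Y(K_{Y/X})\big)$, see
\cite[Theorem~9.2.33]{Lazarsfeld}. Third, if $L=(x=0)$ is not a component of $C$, then
\begin{equation}\label{eq_Teissier}
\dim_\C\cO/(f,\partial f/\partial y)=\mu(C)+(C\cdot L)-1,
\end{equation}
see \cite[Chapter~II, Proposition~1.2]{Teissier}.

For a real number $x$, we denote by $\lb{x}=\lceil x\rceil-1$ the largest integer that
is strictly smaller than $x$. Note that $\lb{x}+\lb{y}\leq\lb{x+y}$, and that an open
interval of length $x$ contains at least $\lb{x}$ integers. We fix $r\in(0,1)$ and put
$$\vartheta(x)=\{x\}\big(1-\{x\}\big)\quad\text{and}\quad
s(n)=r(1-r)n-\vartheta(rn)\quad\text{for}\quad n\in\Z_{\geq 0}.$$

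\begin{lem}\label{lem_s}
We have $s(n+n')\geq s(n)+s(n')$, $s(0)=s(1)=0$, and $s(2)>0$. In particular, $s$ is
nonnegative and nondecreasing. Furthermore, for every $n\geq 0$ we have
\begin{equation}\label{eq_s}
2\sum_{k\geq 1}\max\{rn-k,0\}=r^2n(n-1)-s(n).
\end{equation}
\end{lem}

\begin{proof}
If $x,y\geq 0$ and $x+y\leq 1$, then $\vartheta(x)+\vartheta(y)-\vartheta(x+y)=2xy$.
Since $\vartheta$ is even and periodic, it follows that $\vartheta$ is subadditive,
hence $s$ is superadditive. A direct computation gives $s(0)=s(1)=0$ and
$s(2)=2\min\{r,1-r\}^2$. Finally, for $x\geq 0$ we have
$2\sum_{k\geq 1}\max\{x-k,0\}=x^2-x+\vartheta(x)$, which gives (\ref{eq_s}).
\end{proof}

By a \emph{pair} $(C,L)$ we mean a germ of a reduced curve $C$ and a germ of a smooth
curve $L$ at the same point, such that $L$ is not a component of $C$. We allow $C$ to
be smooth. For $\delta\in(0,1]$, we put
$$\iota=(C\cdot L),\qquad M(C,L)=\mu(C)+\iota-1,\qquad
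h(C,L,\delta)=\dim_\C\cO/\cJ\big((1-\varepsilon)(rC+\delta L)\big),$$
where $0<\varepsilon\ll 1$. The last ideal is the same for any two coefficients that
are slightly smaller than $r$ and $\delta$, respectively.

Choose coordinates $x,y$ such that $L=(x=0)$ and $y$ does not divide the equation $f$
of $C$. The Puiseux roots $y_1(x),\ldots,y_\iota(x)$ of $f$ then have finite positive
orders. By (\ref{eq_Teissier}), we have
\begin{equation}\label{eq_disc}
M(C,L)=\sum_{i\neq i'}\ord_x(y_i-y_{i'}).
\end{equation}
For $u>0$, let $n(u)$ be the number of roots of order $\geq u$, and put
$$M_0=\int_0^\infty n(u)\big(n(u)-1\big)\,du,\qquad
\sigma=\int_0^\infty s\big(n(u)\big)\,du.$$
Both numbers are $0$ if $\iota=1$, and both are positive if $\iota\geq 2$. Note that
$\sigma$ depends continuously on $r$.

Let $\Gamma$ be the Newton polyhedron of $f$. Each compact edge $F$ of $\Gamma$ lies on
a line $eX+aY=N_F$, where $e$ and $a$ are relatively prime positive integers. If $\ell$
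is the lattice length of $F$, then $F$ corresponds to the $e\ell$ roots of order
$d_F=a/e$. The lower end of $F$ is a lattice point $(X_F,Y_F)$, where $Y_F$ is the
number of roots of order $>d_F$. For $k\geq 0$, the point $(t,k)$ lies in $r\Gamma$ if
and only if $t\geq t_k$, where
$$t_k=\int_0^\infty\max\{r\cdot n(u)-k,0\}\,du.$$
We have $t_k=0$ for $k\geq r\iota$. If $\lambda=\lb{r\iota}$, then (\ref{eq_s}) gives
\begin{equation}\label{eq_rows}
2\sum_{k=1}^{\lambda}t_k=r^2M_0-\sigma.
\end{equation}

Let $\pi$ be the toric modification given by a regular fan that refines the normal fan
of $\Gamma$, and let $E_F$ be the divisor corresponding to $F$. The strict transform of
$C$ meets the toric boundary in finitely many points $q$, each of which lies in the
open orbit of some $E_F$. Its germ $C_q$ at such a point gives a pair $(C_q,E_F)$, and
\begin{equation}\label{eq_length}
\sum_{q\in E_F}(C_q\cdot E_F)=\ell.
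\end{equation}
We define $\delta_F\in(0,1]$ by the condition
$\delta_F\equiv rN_F+e\delta\pmod{\Z}$.

\begin{lem}\label{lem_rec}
With the above notation, we have
\begin{align*}
M(C,L)&=M_0+\sum_F\sum_{q\in E_F}M(C_q,E_F),\\
h(C,L,\delta)&\leq\sum_{k=1}^{\lambda}\lb{t_k+\delta}
+\sum_F\sum_{q\in E_F}h(C_q,E_F,\delta_F).
\end{align*}
\end{lem}

\begin{proof}
Note that $M_0=\sum_{i\neq i'}\min\{\ord_x y_i,\ord_x y_{i'}\}$. By (\ref{eq_disc}), the
difference $M(C,L)-M_0$ is the sum of $\ord_x(y_i-y_{i'})-\ord_x y_i$ over the ordered
pairs of distinct roots having the same leading term. At a point $q\in E_F$, we have
local coordinates $x',y'$ such that
$$x=(x')^e\quad\text{and}\quad y=(x')^a(\zeta+y'),$$
for some $\zeta\neq 0$. The point $q$ accounts for $e$ conjugate leading terms. The
roots having a given one of these leading terms correspond to the roots of $C_q$. Since
$\ord_{x'}=e\cdot\ord_x$, it follows from (\ref{eq_disc}) that each of these $e$ classes
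of roots contributes $\frac1eM(C_q,E_F)$. This proves the first formula.

For the second one, let $D=(1-\varepsilon)(rC+\delta L)$ and write
$$\pi^*D-K_{Y/X}=(1-\varepsilon)r\widetilde C+\sum_i b_iE_i,$$
where $\widetilde C$ is the strict transform of $C$ and the $E_i$ are the toric
divisors. We have $\cJ(D)=\pi_*(\cL\otimes\cI)$, where
$$\cL=\cO_Y\Big(-\sum_i\lfloor b_i\rfloor E_i\Big)\quad\text{and}\quad
\cI=\cJ\Big((1-\varepsilon)r\widetilde C+\sum_i\{b_i\}E_i\Big).$$
The coefficient of $E_F$ is $(1-\varepsilon)(rN_F+e\delta)-(e+a-1)$, whose fractional
part is slightly smaller than $\delta_F$. Thus $\cI$ has colength $h(C_q,E_F,\delta_F)$
at $q\in E_F$, and it is trivial at all other points. Since $\pi_*\cL/\cJ(D)$ embeds
in $H^0(\cL/\cI\cL)$, it only remains to compute the colength of $\pi_*\cL$. This is a
monomial ideal, and for $i,k\geq 1$ it contains $x^{i-1}y^{k-1}$ if and only if
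$(i-\delta,k)\in r\Gamma$ (compare \cite{Howald}). The monomials that it does not
contain are therefore those with $k\leq\lambda$ and $i<t_k+\delta$.
\end{proof}

\section{An inequality for a curve and a smooth divisor}\label{sec_pairs}

The following is the main step in the proofs of our results.

\begin{prop}\label{prop_pair}
Let $(C,L)$ be a pair and let $\delta\in(0,1]$.
\begin{enumerate}
\item[i)] For every $r\in(0,1)$, we have
$$2h(C,L,\delta)\leq r^2M(C,L)+2\delta\lb{r\iota}-\sigma.$$
\item[ii)] Suppose that $r=\frac{1+c}{2}$, where $c=\frac1j$ for an integer $j\geq 2$, and
that $\delta\in\Z+\Z r$. In this case, we have
$$2h(C,L,\delta)\leq r^2M(C,L)+(2\delta-c)\lb{r\iota},$$
and the inequality is strict if $\iota\geq 2$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat both assertions together, putting $c=0$ in case i). We argue by induction on
the nonnegative integer $M(C,L)$. If $\iota=1$, then $C+L$ has simple normal crossings
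and all terms vanish. From now on we assume $\iota\geq 2$. Since $M_0>0$,
Lemma~\ref{lem_rec} shows that the inductive hypothesis applies to all pairs
$(C_q,E_F)$. Note that in case ii) we have $\delta_F\in\Z+\Z r$, hence
\begin{equation}\label{eq_delta}
\delta_F\geq c/2,\quad\text{and}\quad\delta_F\geq c\ \text{ if $j$ is odd}.
\end{equation}

\noindent{\bf Step 1}. \emph{Reduction to an estimate for each edge}. For
$1\leq k\leq\lambda$, let
$$\gamma_k=t_k+\delta-\lb{t_k+\delta}\in(0,1].$$
For every edge $F$, we put
$$R_F=\{k\in\Z_{\geq 1}\mid rY_F\leq k<r(Y_F+e\ell)\},\qquad w=\#R_F,\qquad
P=\lb{r\ell}.$$
The sets $R_F$ form a partition of $\{1,\ldots,\lambda\}$. Since $2\delta_F\geq c$, the
inductive hypothesis and (\ref{eq_length}) give
$$2\sum_{q\in E_F}h(C_q,E_F,\delta_F)\leq r^2\sum_{q\in E_F}M(C_q,E_F)+(2\delta_F-c)P.$$
By combining this with Lemma~\ref{lem_rec} and (\ref{eq_rows}), we obtain
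\begin{equation}\label{eq_step1}
2h(C,L,\delta)\leq r^2M(C,L)+(2\delta-c)\lambda-\sigma+\sum_F\Delta_F,
\end{equation}
where
$$\Delta_F=cw+(2\delta_F-c)P-2\sum_{k\in R_F}\gamma_k.$$
It is thus enough to show that every $\Delta_F$ is $\leq 0$ in case i), and that
$\sum_F\Delta_F<\sigma$ in case ii).

\noindent{\bf Step 2}. \emph{The rows along one edge}. For $k\in R_F$ we have
$et_k+ak=rN_F$, hence $e\gamma_k\equiv\delta_F\pmod{\Z}$. We can therefore write
$$\gamma_k=\frac{\delta_F+i_k}{e},\quad\text{with}\quad i_k\in\{0,\ldots,e-1\}.$$
Passing from $k$ to $k+1$ changes $i_k$ by $-a$ modulo $e$. Since $\gcd(a,e)=1$, any
$e$ consecutive elements of $R_F$ give distinct values of $i_k$. We also have
$$eP\leq\lb{re\ell}\leq w\leq e(P+1),$$
so that $w=eP+w'$, with $0\leq w'\leq e$. By splitting $R_F$ into $P$ blocks of length
$e$ and one block of length $w'$, we get
$$2\sum_{k\in R_F}\gamma_k\geq P(2\delta_F+e-1)+\frac{w'}{e}(2\delta_F+w'-1),$$
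and thus
\begin{equation}\label{eq_step2}
\Delta_F\leq-P(e-1)(1-c)+\frac{w'}{e}\big(ce-2\delta_F-w'+1\big).
\end{equation}
If $c=0$, then the right-hand side is $\leq 0$. This proves i). From now on we are in
case ii), so that $0<c\leq\frac12$.

\noindent{\bf Step 3}. \emph{If $\Delta_F>0$, then $\ell=w=1$ and $e\in\{2,3\}$}.
By (\ref{eq_delta}), the last term in (\ref{eq_step2}) is at most
\begin{equation}\label{eq_step3}
\frac{w'}{e}\big(c(e-1)-(w'-1)\big).
\end{equation}
This is $\leq 0$ if $e=1$. If $e\geq 2$, then it is at most
$\frac{(e+1)^2}{16e}\leq\frac{e-1}{2}$, hence $\Delta_F\leq 0$ whenever $P\geq 1$.
If $\Delta_F>0$, we thus have $e\geq 2$ and $P=0$. Since $r>\frac12$, this forces
$\ell=1$. It follows that $w=w'\geq\lb{re}\geq 1$, and (\ref{eq_step3}) gives
\begin{equation}\label{eq_small}
w-1<c(e-1).
\end{equation}
We now exclude all $e\geq 4$.
\begin{itemize}
\item If $e\geq 6$, then $w-1\geq\frac{(1+c)e}{2}-2\geq c(e-1)$, contradicting
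(\ref{eq_small}).
\item If $e=5$, then $w\geq 2$ for $j\geq 4$ and $w\geq 3$ for $j\leq 3$. Both contradict
(\ref{eq_small}).
\item If $e=4$, then $w\geq 2$, so (\ref{eq_small}) forces $j=2$ and $w=2$. The interval
defining $R_F$ then has length $3$, hence $w=2$ implies $Y_F=0$. In this case
$N_F=4a$ and $4\delta\in\Z$, so that $\delta_F=1$ and (\ref{eq_step2}) gives
$\Delta_F<0$, a contradiction.
\end{itemize}
Therefore $e\in\{2,3\}$, and (\ref{eq_small}) gives $w=1$. Note that if $e=3$, then
$\lb{3r}\leq 1$, hence $j\geq 3$. For these edges, (\ref{eq_step2}) becomes
\begin{equation}\label{eq_bad}
\Delta_F\leq c-\frac{2\delta_F}{e}.
\end{equation}

\noindent{\bf Step 4}. \emph{We have $\sum_F\Delta_F<\sigma$}. Since $\sigma>0$, we may
assume that some $\Delta_F$ is positive.

Suppose first that $j\geq 3$. The superadditivity of $s$ gives
$\sigma\geq\sum_Fd_F\cdot s(e\ell)$, and $d_F\geq 1/e$. It is thus enough to show that
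$\Delta_F<s(e)/e$ for the edges found in Step 3. Since $c\leq\frac13$, we have
$$\frac{s(2)}{2}=\frac{(1-c)^2}{4}\quad\text{and}\quad
\frac{s(3)}{3}=\frac16+\frac{c^2}{2}.$$
If $j\geq 4$, then (\ref{eq_delta}) and (\ref{eq_bad}) give
$\Delta_F\leq\frac c2<\frac{(1-c)^2}{4}$ for $e=2$, and
$\Delta_F\leq\frac{2c}{3}<\frac16+\frac{c^2}{2}$ for $e=3$. If $j=3$, then they give
$\Delta_F\leq 0$ for $e=2$, and $\Delta_F\leq\frac19<\frac29$ for $e=3$.

Suppose now that $j=2$, so that $r=\frac34$. If $\Delta_F>0$, then $e=2$, and
(\ref{eq_bad}) shows that $\delta_F=\frac14$ and $\Delta_F\leq\frac14$. Since
$\frac34N_F+2\delta\equiv\frac14\pmod{\Z}$ and $2\delta\in\frac12\Z$, the integer
$N_F=2X_F+aY_F$ is odd, hence so is $Y_F$. We cannot have $Y_F=1$, since this would give
$R_F=\{1,2\}$. Therefore $Y_F\geq 3$, and thus $n(u)\geq 5$ for $u\leq d_F$. Let
$B\geq 1$ be the number of edges with $\Delta_F>0$. The corresponding $d_F$ are distinct
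positive elements of $\frac12+\Z$, so the largest one is at least $B-\frac12$. We conclude
that
$$\sigma\geq\big(B-\tfrac12\big)s(5)=\tfrac34\big(B-\tfrac12\big)>\tfrac B4
\geq\sum_F\Delta_F,$$
which completes the proof.
\end{proof}

\section{The first blow-up}\label{sec_proofs}

Let $C$ be the curve defined by $f$, with multiplicity $m\geq 2$ and Milnor number
$\mu$. We blow up the origin, with exceptional curve $E$. For every point $p\in E$ on the
strict transform of $C$, let $C_p$ be the germ of this strict transform at $p$, and let
$\iota_p=(C_p\cdot E)$. Note that $\sum_p\iota_p=m$.

\begin{lem}\label{lem_first}
If $r\in(0,1)$, $l=\lb{rm}$, and $\delta=rm-l$, then
$$r^2\mu-2N_f^-(r)\geq l(1-2r+2\delta)+(\delta-r)^2
+\sum_p\big(r^2M(C_p,E)-2h(C_p,E,\delta)\big).$$
\end{lem}

\begin{proof}
Choose coordinates such that the line $(x=0)$ is not tangent to $C$. All roots $y_i$ then
have order $\geq 1$. By applying (\ref{eq_disc}) to the $y_i$ and to the $y_i/x$, we get
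$\mu+m-1=m(m-1)+\sum_pM(C_p,E)$, that is,
$$\mu=(m-1)^2+\sum_pM(C_p,E).$$
Next, consider the pull-back of $(1-\varepsilon)rC$ minus the relative canonical divisor.
The coefficient of $E$ in this divisor has integer part $l-1$, and its fractional part
is slightly smaller than $\delta$. The push-forward of $\cO\big(-(l-1)E\big)$ has colength
$l(l-1)/2$. Arguing as in the proof of Lemma~\ref{lem_rec} and using (\ref{eq_Budur}), we
obtain
$$2N_f^-(r)\leq l(l-1)+2\sum_ph(C_p,E,\delta).$$
Since $r(m-1)=l+\delta-r$, we have
$r^2(m-1)^2-l(l-1)=l(1-2r+2\delta)+(\delta-r)^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ineq}]
We fix coordinates for each pair $(C_p,E)$ as in Section~\ref{sec_Newton}, and we denote
by $\sigma_p(r)$ the corresponding integral. We apply Lemma~\ref{lem_first} and
Proposition~\ref{prop_pair}i) for $r'>r$, and let $r'$ decrease to $r$. If we now put
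$l=\lfloor rm\rfloor$ and $\delta=\{rm\}$, then we obtain
\begin{equation}\label{eq_closed}
r^2\mu-2N_f(r)\geq l(1-2r)+(\delta-r)^2
+2\delta\Big(l-\sum_p\lfloor r\iota_p\rfloor\Big)+\sum_p\sigma_p(r).
\end{equation}
The last two terms are nonnegative, which gives the first assertion.

Suppose that $r\leq\frac12$, so that all terms on the right-hand side of
(\ref{eq_closed}) are nonnegative. If the second one vanishes, then $\delta=r$ and thus
$l=r(m-1)>0$. In this case, either some $\iota_p$ is $\geq 2$ and the fourth term is
positive, or all $\iota_p$ are equal to $1$ and the third term is positive. Hence
$2N_f(r)<r^2\mu$.
\end{proof}

\begin{prop}\label{prop_weak}
If $r=\frac{j+1}{2j}$ for an integer $j\geq 2$, then $2N_f^-(r)<r^2\mu$.
\end{prop}

\begin{proof}
We use the notation in Lemma~\ref{lem_first} and put $c=2r-1=1/j$. Since
$\delta\in\Z+\Z r$, we have $2\delta\geq c$ and we may apply
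Proposition~\ref{prop_pair}ii). This gives
$$r^2\mu-2N_f^-(r)\geq(2\delta-c)\Big(l-\sum_p\lb{r\iota_p}\Big)+(\delta-r)^2\geq 0,$$
where the first inequality is strict if some $\iota_p$ is $\geq 2$. If all $\iota_p$ are
equal to $1$, then the middle expression is $(2\delta-c)l+(\delta-r)^2$. This is positive,
since $\delta=r$ implies $2\delta-c=1$ and $l=r(m-1)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_lct}]
If $r=\lct(f)\leq\frac12$, then $N_f(r)\geq 1$ and Theorem~\ref{thm_ineq} gives
$r^2\mu>2$. If $\lct(f)>\frac12$, then $f+z^2$ is a rational double point, hence $f$ is a
simple singularity. For $A_k$, $D_k$, $E_6$, $E_7$, and $E_8$, the log canonical
thresholds are
$$\frac{k+3}{2k+2},\qquad\frac{k}{2k-2},\qquad\frac7{12},\qquad\frac59,\qquad
\text{and}\qquad\frac8{15},$$
respectively, and the Milnor number is the subscript. The inequality
$\lct(f)^2\mu>2$ thus holds for $A_k$ if and only if $k\geq 5$, for $D_k$ if and only if
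$k\geq 6$, and for all three exceptional types.
\end{proof}

\section{Fermat hypersurfaces}\label{sec_Fermat}

The singularity $f_d=x_1^d+\ldots+x_n^d$ has $\mu=(d-1)^n$, and its spectrum consists of
the numbers $(i_1+\ldots+i_n)/d$, with $1\leq i_1,\ldots,i_n\leq d-1$ (see
\cite{Steenbrink}).

\begin{proof}[Proof of Proposition~\ref{prop_Fermat}]
For an integer $k$, inclusion-exclusion gives
$$N_{f_d}(k/d)=\sum_{i=0}^n(-1)^i\binom ni\binom{k-i(d-1)}{n},$$
where $\binom yn$ is taken to be $0$ for $y<n$. Similarly, we have
$$V_n(x)=\frac1{n!}\sum_{i=0}^n(-1)^i\binom ni\max\{x-i,0\}^n.$$
Since $\binom yn=\frac1{n!}\max\big\{y-\frac{n-1}{2},0\big\}^n+O\big((1+|y|)^{n-2}\big)$,
it follows that if $k=rd-\delta$, with $0\leq\delta\leq 1$, then
\begin{align*}
\frac{N_{f_d}(k/d)}{(d-1)^n}
&=V_n\Big(\frac{k-(n-1)/2}{d-1}\Big)+O(d^{-2})\\
&=V_n(r)+\frac{V_n'(r)}{d-1}\Big(r-\frac{n-1}{2}-\delta\Big)+O(d^{-2}).
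\end{align*}
Note that $V_n'(r)>0$.

If we take $k=\lfloor rd\rfloor$, then the numerator on the left is $N_{f_d}(r)$ and
$\liminf_{d\to\infty}\delta=0$. Hence $r$ is not dominating. If we take $k=\lb{rd}$, then
the numerator is $N^-_{f_d}(r)$. In this case $\liminf_{d\to\infty}\delta$ is $0$ when $r$
is irrational, and it is $1/b$ when $r$ is rational with denominator $b$. If $r$ is weakly
dominating, then this lower limit has to be at least $r-\frac{n-1}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Assertion i) follows from Theorem~\ref{thm_ineq} and Proposition~\ref{prop_Fermat}.
By Theorem~\ref{thm_ineq} and Proposition~\ref{prop_weak}, every $r$ in the set described
in ii) satisfies $N_f^-(r)<r^2\mu/2$ for all $f$.

Conversely, suppose that $r\in(\frac12,1)$ is weakly dominating. By
Proposition~\ref{prop_Fermat}, we can write $r=a/b$ in lowest terms, with
$2a-b\in\{1,2\}$. If $2a-b=1$, then $r=\frac12+\frac1{2b}$. If $2a-b=2$, then $b$ is even
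and $r=\frac12+\frac1b$. In both cases we have $r=\frac{j+1}{2j}$ for an integer $j$, and
$j\geq 2$ since $r<1$.
\end{proof}

\begin{eg}
The inequality in Proposition~\ref{prop_weak} can be very close to an equality. Let $j$ be
even, so that $r=\frac{j+1}{2j}$ has denominator $2j$. There are infinitely many $d$ such
that $\delta=rd-\lb{rd}$ is equal to $\frac1{2j}$. For such $d$ and $f=x^d+y^d$, we have
$$r^2\mu-2N_f^-(r)=(\delta-r)^2=\tfrac14.$$
For example, if $r=\frac34$ and $d=7$, then $N_f^-(r)=10$, while $r^2\mu/2=10.125$.
\end{eg}

\begin{question}\label{question}
Is the set of dominating values in $n$ variables equal to $\big(0,\frac{n-1}{2}\big]$ for
every $n\geq 3$? For $n=3$, the endpoint of this interval corresponds to Durfee's
conjecture.
\end{question}

\begin{thebibliography}{SSS91}

\bibitem[AS]{AS}
P.~Almir\'{o}n and M.~Schulze, \emph{Limit spectral distribution for non-degenerate
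hypersurface singularities}, arXiv:2012.06360.

\bibitem[Bud03]{Budur}
N.~Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. \textbf{327} (2003),
257--270.

\bibitem[Dur78]{Durfee}
A.~H.~Durfee, \emph{The signature of smoothings of complex surface singularities},
Math. Ann. \textbf{232} (1978), 85--98.

\bibitem[How01]{Howald}
J.~A.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc.
\textbf{353} (2001), 2665--2671.

\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer-Verlag, Berlin, 2004.

\bibitem[N\'{e}m98]{Nemethi}
A.~N\'{e}methi, \emph{Dedekind sums and the signature of $f(x,y)+z^N$}, Selecta Math.
(N.S.) \textbf{4} (1998), 361--376; Part II, ibid. \textbf{5} (1999), 161--179.

\bibitem[Sai83]{Saito}
K.~Saito, \emph{The zeroes of characteristic function $\chi_f$ for the exponents of a
hypersurface isolated singular point}, Algebraic varieties and analytic varieties
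(Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, North-Holland, 1983, 195--217.

\bibitem[SSS91]{SSS}
R.~Schrauwen, J.~Steenbrink, and J.~Stevens, \emph{Spectral pairs and the topology of
curve singularities}, Complex geometry and Lie theory, Proc. Sympos. Pure Math., vol.~53,
Amer. Math. Soc., 1991, 305--328.

\bibitem[Ste77]{Steenbrink}
J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio
Math. \textbf{34} (1977), 211--223.

\bibitem[Tei73]{Teissier}
B.~Teissier, \emph{Cycles \'{e}vanescents, sections planes et conditions de Whitney},
Ast\'{e}risque \textbf{7--8} (1973), 285--362.

\bibitem[Tom93]{Tomari}
M.~Tomari, \emph{The inequality $8p_g<\mu$ for hypersurface two-dimensional isolated
double points}, Math. Nachr. \textbf{164} (1993), 37--48.

\end{thebibliography}

\end{document}
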